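\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newcommand{\OR}{{\rm OR}}
\newcommand{\ran}{{\rm ran}}
\newcommand{\rest}{\upharpoonright}

\begin{document}

\begin{center}
{\Large \bf A short proof of the Koepke--Schindler theorem\\[1mm]
on homogeneously Souslin sets}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Koepke and Schindler showed that sets of reals with an $\omega$-closed
embedding normal form are coanalytic if $0^{\rm long}$ does not exist, and
also if $V$ is the core model below a $\mu$-measurable cardinal. We give a
proof in which one application of elementarity replaces their analysis of
embeddings between universal weasels.
\end{abstract}

\section{Embedding normal forms.}

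This paper is about the following way of representing a set of reals.

\begin{defn} (Cf.~\cite[p.~92]{MS}, \cite[Definition 1.1]{KS}.)
An {\em $\omega$-closed embedding normal form} for $A\subset{}^\omega\omega$
consists of inner models $M_s$ of ${\sf ZFC}$ and commuting elementary
embeddings $\pi_{st}\colon M_s\to M_t$, for
$s\subset t\in{}^{<\omega}\omega$, such that $M_\emptyset=V$,
${}^\omega M_s\subset M_s$ for all $s$, and $A$ is the set of those $x$ for
which the direct limit of $(M_s,\pi_{st}\colon s\subset t\subset x)$ is
wellfounded.
\end{defn}

Every homogeneously Souslin set has such a normal form, and in the presence
of a measurable cardinal every coanalytic set is homogeneously Souslin
(cf.~\cite[Theorem 2.2 and p.~92]{MS}). Steel observed that in $L[U]$ there
are no other homogeneously Souslin sets (cf.~\cite[\S 1]{thesis}). Koepke and
Schindler extended this to the following two settings.

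\begin{defn}
We call $\kappa$ {\em $\mu$-measurable} if it is the critical point of an
elementary $\pi\colon V\to M$, with $M$ transitive, whose derived normal
measure belongs to $M$. If $0^\P$ does not exist and the core model $K$ of
\cite[Chap.~8]{Z} thinks that no cardinal is $\mu$-measurable, then $K$ is
said to be {\em below a $\mu$-measurable cardinal}.

``$0^{\rm long}$ does not exist'' means that in each iterable premouse the
critical points of the total measures on the sequence, if there are any, form
a set whose order type is smaller than its minimum.
\end{defn}

If $0^{\rm long}$ does not exist then neither does $0^\P$, and $K$ is below a
$\mu$-measurable cardinal. The results to be proved are
\cite[Theorems 1.5 and 1.6]{KS}.

\begin{thm}\label{thm1} {\rm (Koepke, Schindler)}
If $0^\P$ does not exist, $K$ is below a $\mu$-measurable cardinal, and
$V=K$, then every set of reals with an $\omega$-closed embedding normal form
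is coanalytic.
\end{thm}

\begin{thm}\label{thm2} {\rm (Koepke, Schindler)}
If $0^{\rm long}$ does not exist, then every set of reals with an
$\omega$-closed embedding normal form is coanalytic.
\end{thm}

We keep the plan of \cite{KS}: each $K^{M_s}$ is a finite iterate of $K$, and
a direct limit of such iterates is wellfounded as soon as the direct limit of
their sets of critical points is. The second assertion is the hard part of
\cite{KS}. It is derived there from the theorem that embeddings between
universal weasels are ``shift maps,'' whose proof uses thick classes, the
definability property, very soundness witnesses, long extender ultrapowers,
and comparison. The shift maps then have to be assembled into a limit
iteration.

Section 2 proves this assertion for an arbitrary inner model of ${\sf ZFC}$,
with no core model theory. The relation between a critical point and the
final image of its measure is expressed by first order statements with
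parameters coming from $K$, so every embedding over $K$ preserves it. This
applies even to the maps into the direct limit, before that limit is known to
be wellfounded. The limit iteration is then just a chain of Skolem hulls.
Section 3 deduces both theorems at once. The use of the covering lemma there
is taken from \cite[Lemma 3.2]{KS}, and the description of iterates by hulls
of critical points goes back to Kunen \cite{Ku}.

The closest later work is that of Schlutzenberg (\cite[\S 6]{thesis},
\cite{tame}), who uses iteration trees and their finite supports to show that
homogeneously Souslin sets are coanalytic in ${\sf ZFC}$ mice up to the region
of $0^\P$. That result, which we do not reprove, allows larger cardinals. On
the other hand, it assumes that the set is homogeneously Souslin and, unlike
Theorem \ref{thm2}, that the universe is a mouse.

Three standard results will be quoted: the wellfoundedness of iterated
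ultrapowers, the theorem that $\pi\rest K$ is an iteration map, and, for
Theorem \ref{thm2} only, the covering lemma. They are stated as Facts
\ref{iterable}, \ref{iterate}, and \ref{covering}. The proof in \cite{KS}
likewise takes these three ingredients as given.

\section{Bases.}

Throughout this section $K$ may be any inner model of ${\sf ZFC}$. An
{\em iteration} of $K$ is a linear system
$(K_\alpha,i_{\alpha\beta}\colon\alpha\le\beta\le\theta)$ in which $K_0=K$,
$K_{\alpha+1}$ is the internal ultrapower of $K_\alpha$ by some normal measure
$U_\alpha$ of $K_\alpha$, and direct limits are taken at limit stages. The
sequence of the $U_\alpha$ need not belong to $K$.

\begin{fact}\label{iterable} (Cf.~\cite[Theorem 19.30]{J}.)
All models of an iteration of $K$ are wellfounded.
\end{fact}

A {\em model over $K$} is a structure $N$, possibly illfounded, together with
an elementary $j\colon K\to N$ which is cofinal, i.e., each element of $N$ is
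a member of some $j(z)$. Elementary embeddings between inner models are always
cofinal. A {\em morphism} from $(N,j)$ to $(N',j')$ is an elementary
$\pi\colon N\to N'$ with $\pi\circ j=j'$. Membership and function application
are understood in the sense of $N$, and an ordinal of $N$ is identified with
the collection of its predecessors. For $S\subset\OR^N$ put
$$H(S)=H^N(S)=\{j(f)(\vec a)\colon f\in K\mbox{ is a function, }
\vec a\mbox{ is a finite tuple from }S\},$$
where functions take the value $\emptyset$ off their domains. By the usual
Tarski--Vaught argument, $H(S)$ is the least elementary substructure of $N$
containing $\ran(j)\cup S$. Since every set in $K$ is enumerated by an
ordinal, $H(\OR^N)=N$. If $\pi\colon N\to N'$ is a morphism then
$\pi[H^N(S)]=H^{N'}(\pi[S])$.

\begin{defn}\label{basis}
Let $N$ be a model over $K$, and let $\kappa\in\OR^N$. A {\em measure for
$\kappa$} is some $U\in H(\kappa)$ such that $N\models$ ``$U$ is a normal
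measure'' and
$$\kappa\in X\quad\mbox{ for all }X\in U\cap H(\kappa).$$
We call $G\subset\OR^N$ a {\em basis} of $N$ if

(a) every $\kappa\in G$ has a measure, and

(b) every $\xi\in\OR^N\setminus G$ belongs to $H(G\cap\xi)$.
\end{defn}

For example, if $j$ is the ultrapower map given by a normal measure $D$ on
$\kappa$, then $j(D)$ is a measure for $\kappa$, and $\{\kappa\}$ is a basis.
The goal of this section is:

\begin{thm}\label{limit}
Let $(N_n,\pi_{nm}\colon n\le m<\omega)$ be a commuting system of models over
$K$ and morphisms, and let the set $G_n$ be a basis of $N_n$. Then
$\pi_{nm}[G_n]\subset G_m$ for $n\le m$, and the direct limit of the $N_n$ is
wellfounded if and only if the direct limit of the linear orders $G_n$ is.
\end{thm}

We first record some consequences of Definition \ref{basis}. Let $U$ be a
measure for $\kappa$, and let $\lambda=\bigcup U$. Then $\kappa<\lambda$, as
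$\lambda\in U\cap H(\kappa)$. By considering complements we get
\begin{equation}\label{derived}
X\in U\iff\kappa\in X\qquad\mbox{for all }X\in H(\kappa)\mbox{ with }
X\subset\lambda.
\end{equation}
Since $\{\kappa\}\notin U$, it follows that
\begin{equation}\label{generator}
\kappa\notin H(\kappa).
\end{equation}
Whenever $U\in H(S)$, we also have
\begin{equation}\label{step}
H(S\cup\{\kappa\})=\{g(\kappa)\colon g\in H(S)\mbox{ is a function on }
\lambda\},
\end{equation}
because $j(f)(\vec a,\kappa)$ is the value at $\kappa$ of the function
$\eta\mapsto j(f)(\vec a,\eta)$, $\eta<\lambda$.

If $G$ is a basis of $N$, then (b) gives $H(G)=N$ and $H(G\cap\xi)=H(\xi)$
for all $\xi\in\OR^N$. By (a), (b), and (\ref{generator}), $G$ consists of
exactly those ordinals of $N$ which have a measure.

The next lemma is our substitute for shift maps.

\begin{lemma}\label{preserve}
If $\pi\colon(N,j)\to(N',j')$ is a morphism and $U$ is a measure for $\kappa$
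in $N$, then $\pi(U)$ is a measure for $\pi(\kappa)$ in $N'$.
\end{lemma}

{\sc Proof.} Certainly $\pi(U)$ is a normal measure of $N'$ which lies in
$H^{N'}(\pi(\kappa))$. For each function $f\in K$ and each $n<\omega$,
$$N\models\forall\vec a\in\kappa^n\
\big(j(f)(\vec a)\in U\rightarrow\kappa\in j(f)(\vec a)\big).$$
Applying $\pi$ gives
$$N'\models\forall\vec a\in\pi(\kappa)^n\
\big(j'(f)(\vec a)\in\pi(U)\rightarrow\pi(\kappa)\in j'(f)(\vec a)\big).$$
As $f$ and $n$ vary, these statements say that $\pi(\kappa)$ belongs to every
member of $\pi(U)\cap H^{N'}(\pi(\kappa))$.

\hfill $\square$ (Lemma \ref{preserve})

\begin{lemma}\label{wf}
Let the set $G$ be a basis of $N$. If $G$ is wellordered by $\in^N$, then $N$
is wellfounded.
\end{lemma}

{\sc Proof.} Enumerate $G$ increasingly as
$(\kappa_\alpha\colon\alpha<\theta)$, and let
$H_\alpha=H(\{\kappa_\beta\colon\beta<\alpha\})$ for $\alpha\le\theta$. This
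is a continuous elementary chain from $H_0=\ran(j)\cong K$ to $H_\theta=N$.

Let $\alpha<\theta$, and let $U$ be a measure for $\kappa_\alpha$. Then
$U\in H(\kappa_\alpha)=H_\alpha$. If $g,h\in H_\alpha$ are functions on
$\bigcup U$, then by (\ref{derived})
$$\{\eta\colon g(\eta)\in h(\eta)\}\in U\iff
g(\kappa_\alpha)\in h(\kappa_\alpha),$$
and likewise for equality. So by (\ref{step}), $[g]_U\mapsto g(\kappa_\alpha)$
is an isomorphism from ${\rm Ult}(H_\alpha;U)$ onto $H_{\alpha+1}$. It turns
the ultrapower map into the inclusion map. By induction, the chain is
therefore isomorphic to an iteration of $K$, and Fact \ref{iterable} shows at
each stage that $H_\alpha$ is wellfounded.

\hfill $\square$ (Lemma \ref{wf})

\bigskip
{\sc Proof} of Theorem \ref{limit}. As $G_m$ contains every ordinal of $N_m$
which has a measure, Lemma \ref{preserve} gives $\pi_{nm}[G_n]\subset G_m$.
The direct limit $N$ of the $N_n$ is a model over $K$, and the limit maps
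$\pi_n\colon N_n\to N$ are morphisms. The direct limit of the $G_n$ is
$$G=\bigcup_{n<\omega}\pi_n[G_n]\subset\OR^N.$$
By Lemma \ref{preserve}, every element of $G$ has a measure. Any other ordinal
$\xi$ of $N$ is of the form $\pi_n(\bar\xi)$ with $\bar\xi\notin G_n$. Then
$\bar\xi\in H^{N_n}(G_n\cap\bar\xi)$, and so $\xi\in H^N(G\cap\xi)$. Thus $G$
is a basis of $N$. By Lemma \ref{wf}, $N$ is wellfounded if $G$ is. The
converse is trivial.

\hfill $\square$ (Theorem \ref{limit})

\bigskip
Two more lemmas will supply us with finite bases.

\begin{lemma}\label{crit}
Let $(K_\alpha,i_{\alpha\beta}\colon\alpha\le\beta\le\theta)$, where
$\theta\le\OR$, be an iteration of $K$ whose critical points $\kappa_\alpha$
are strictly increasing. Then $G=\{\kappa_\alpha\colon\alpha<\theta\}$ is a
basis of $(K_\theta,i_{0\theta})$.
\end{lemma}

{\sc Proof.} By the usual induction, the elements of $K_\alpha$ are the
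$i_{0\alpha}(f)(\vec a)$ with $f\in K$ and $\vec a$ from
$\{\kappa_\beta\colon\beta<\alpha\}$. Since $i_{\alpha\theta}$ fixes these
tuples,
$$\ran(i_{\alpha\theta})=H(\{\kappa_\beta\colon\beta<\alpha\}).$$
If $\alpha<\theta$ then this hull contains all ordinals below $\kappa_\alpha$,
so it equals $H(\kappa_\alpha)$. Each $X\in U_\alpha$ satisfies
$\kappa_\alpha\in i_{\alpha,\alpha+1}(X)$ and hence
$\kappa_\alpha\in i_{\alpha\theta}(X)$. Therefore $i_{\alpha\theta}(U_\alpha)$
is a measure for $\kappa_\alpha$.

Given an ordinal $\xi\notin G$, let $\alpha$ be least with
$\kappa_\alpha>\xi$, or $\alpha=\theta$ if there is none. Then
$\xi=i_{\alpha\theta}(\xi)\in\ran(i_{\alpha\theta})=H(G\cap\xi)$.

\hfill $\square$ (Lemma \ref{crit})

\begin{lemma}\label{support}
Let $G$ be a basis of a wellfounded $N$, and let $a\subset G$ be finite. Then
$G\cap H(a)$ is finite.
\end{lemma}

{\sc Proof.} By (\ref{generator}), $G\cap H(\emptyset)=\emptyset$. For
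$a\ne\emptyset$ we use induction on $\kappa=\max(a)$. Let $U$ be a measure for
$\kappa$. As $U\in H(G\cap\kappa)$, there is a finite $b\subset G\cap\kappa$
with $a\cap\kappa\subset b$ and $U\in H(b)$. It suffices to show that every
$\xi\in G\cap H(a)$ other than $\kappa$ lies in $H(b)$.

If $\xi>\kappa$ then $\xi\in H(a)\subset H(\xi)$, contrary to
(\ref{generator}). So by (\ref{step}), $\xi=g(\kappa)<\kappa$ for some
function $g\in H(b)$ on $\bigcup U$. By (\ref{derived}), $g$ is regressive on
a set in $U$. It therefore takes a constant value $\gamma$ on a set in $U$.
This $\gamma$ is definable from $g$ and $U$, so $\gamma\in H(b)$. Applying
(\ref{derived}) to $g^{-1}[\{\gamma\}]$ yields $\xi=g(\kappa)=\gamma$.

\hfill $\square$ (Lemma \ref{support})

\section{The main results.}

From now on $K$ is the core model, and we assume the hypothesis of either
Theorem \ref{thm1} or Theorem \ref{thm2}. In both cases $0^\P$ does not exist
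and $K$ is below a $\mu$-measurable cardinal.

\begin{fact}\label{iterate}
(Cf.~\cite[\S 7.4 and p.~275]{Z}; see \cite{Sch} for a generalization.)
Assume that $0^\P$ does not exist. If $\pi\colon V\to M$ is elementary, $M$ is
transitive, and ${}^\omega M\subset M$, then $\pi\rest K\colon K\to K^M$ is
the map of a normal, linear, non-dropping iteration of $K$ by extenders from
the sequences of its models.
\end{fact}

By the initial segment condition, a total extender on the $K$-sequence with
more than one generator would make its critical point $\mu$-measurable in $K$.
In our situation the iteration of Fact \ref{iterate} is thus an iteration by
normal measures, and being normal it has strictly increasing critical points.
Hence Lemma \ref{crit} applies to it.

\begin{fact}\label{covering} (Covering lemma, cf.~\cite[Theorem 3.23]{Ko}.)
Assume that $0^{\rm long}$ does not exist, and let $\nu$ be the order type of
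the measurable cardinals of $K$. There is a set $C$ of ordinals with
$|C|\le\aleph_2+|\nu|$ such that
\begin{equation}\label{cover}
\mbox{each countable }X\subset\OR\mbox{ is contained in }f[C^{<\omega}]
\mbox{ for some function }f\in K.
\end{equation}
\end{fact}

Here $C$ is the union of $\omega_2$ with a maximal Prikry system for $K$.

\begin{lemma}\label{finite}
Let $\pi\colon V\to M$ be as in Fact \ref{iterate}. Then
$(K^M,\pi\rest K)$ has a finite basis.
\end{lemma}

{\sc Proof.} The critical points of the iteration from $K$ to $K^M$ form a
basis $G$. Assume that $G$ is infinite, and let $X$ consist of its first
$\omega$ elements. Then $X\in M$, and $X$ is countable in $M$.

There is a set $C\subset\OR$ of size less than ${\rm crit}(\pi)$ which
satisfies (\ref{cover}). If $V=K$, take $C=\omega$. If $0^{\rm long}$ does not
exist, take $C$ from Fact \ref{covering}. Indeed, ${\rm crit}(\pi)=\min(G)$ is
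measurable both in $V$ and in $K$, and so it exceeds both $\aleph_2$ and
$\nu$.

It follows that $\pi(C)=\pi[C]$. By (\ref{cover}) and elementarity, there is
a function $f\in K^M$ with $X\subset f[\pi[C]^{<\omega}]$. Pick a finite
$a\subset G$ with $f\in H(a)$. Since also $\pi[C]\subset H(a)$, we get
$X\subset G\cap H(a)$. This contradicts Lemma \ref{support}.

\hfill $\square$ (Lemma \ref{finite})

\bigskip
{\sc Proof} of Theorems \ref{thm1} and \ref{thm2}. Fix an $\omega$-closed
embedding normal form $(M_s,\pi_{st})$ for $A$. Each $K^{M_s}$ is a model over
$K$ via $\pi_{\emptyset s}\rest K$, and the maps $\pi_{st}\rest K^{M_s}$ are
morphisms. By Lemma \ref{finite}, $K^{M_s}$ has a finite basis $G_s$. Hence
$$D=\{(s,\kappa)\colon s\in{}^{<\omega}\omega,\ \kappa\in G_s\}$$
is countable.

Let $x\in{}^\omega\omega$. The direct limits of the $M_s$ and of the $K^{M_s}$
along $x$ have the same ordinals, so one is wellfounded just when the other
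is. By Theorem \ref{limit}, $x\notin A$ if and only if the direct limit of the
$G_s$ along $x$ is illfounded. This holds if and only if there is
$((s_i,\kappa_i)\colon i<\omega)\in{}^\omega D$ with
$$s_i\subset s_{i+1}\subset x\quad\mbox{ and }\quad
\kappa_{i+1}<\pi_{s_is_{i+1}}(\kappa_i)\qquad\mbox{for all }i<\omega.$$
With $D$ discrete, the displayed condition defines a closed subset of the
Polish space ${}^\omega\omega\times{}^\omega D$. The complement of $A$ is its
projection, and is therefore analytic.

\hfill $\square$ (Theorems \ref{thm1} and \ref{thm2})

\end{document}
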